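\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{A fast robber evades linearly many cops on the grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cops and robbers on the $n\times n$ grid when the robber moves $R$ times as fast as the cops. Balister, Bollob\'as, Narayanan and Shaw conjectured that $n^{1-o(1)}$ cops are needed once $R$ is a large constant. We prove that the number of cops needed is in fact $\Theta(n)$ for every $R\ge 10^4$. We also show that it is at least $(1-O(1/\log R))n$ for $n\ge R$, so the trivial upper bound of $n$ is asymptotically sharp as $R\to\infty$.
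\end{abstract}

\maketitle

\section{Introduction}
In the game of \emph{Cops and Robbers}, which goes back to Nowakowski and Winkler~\cite{NW} and to Quilliot~\cite{Q}, a team of cops pursues a robber through a graph. The cops choose their starting vertices, the robber then chooses his, and from then on the two sides take turns, beginning with the cops. In a turn, each piece of the side to move may cross one edge or stay put. Cops may share a vertex, and both sides see everything. The cops win if one of them ever lands on the robber, and the least number of cops that can force this is the \emph{cop number} of the graph.

Much of the work on the game is driven by Meyniel's conjecture that a connected graph of order $n$ has cop number $O(\sqrt n)$. We refer to~\cite{BB} for a survey, and to a recent preprint of Erde~\cite{E} for a bound of the form $O(n^{1-\varepsilon})$.

Our subject is the version of the game, due to Fomin, Golovach, Kratochv\'{\i}l, Nisse and Suchan~\cite{FGKNS}, in which the robber has \emph{speed} $R$: in one turn he may follow any walk of at most $R$ edges that avoids the cops. The cops still have unit speed. For the extremal behaviour of this version on general graphs, see~\cite{FKL,AM}.

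Let $f_R(n)$ denote the cop number of the $n\times n$ grid against a robber of speed $R$. A full row of cops can sweep the grid, so $f_R(n)\le n$, and Kinnersley and Townsend~\cite{KT} showed that a robber of unlimited speed evades $n-2$ cops. At the other extreme, $f_1(n)=2$ for $n\ge2$; see~\cite{MM}. Nisse and Suchan~\cite{NS} proved that $f_2(n)=\Omega(\sqrt{\log n})$. Balister, Bollob\'as, Narayanan and Shaw~\cite{BBNS} obtained the lower bound $\exp(\Omega(\log n/\log\log n))$ for $R=10^{25}$, and conjectured that $f_R(n)=n^{1-o(1)}$ for all large $R$. The strongest results that we know of are those of Gillott~\cite{G}, who showed that a robber of speed $2$ evades $\Omega(n^{0.03})$ cops and is caught by $O(n^{0.999})$ cops. (Diagonal moves are generally allowed in~\cite{G}, and the method behind the upper bound relies on the speed being small.) We prove the conjecture of~\cite{BBNS} in the following stronger form.

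\begin{theorem}\label{t:main}
If $R\ge 10^4$, then $f_R(n)\ge n/10^6$ for all $n$. In particular, $f_R(n)=\Theta(n)$.
\end{theorem}

The same method shows that the constant of proportionality tends to $1$ as the speed grows.

\begin{theorem}\label{t:sharp}
There is an absolute constant $A$ such that, whenever $n\ge R\ge2$,
\[
f_R(n)\ge\Bigl(1-\frac{A}{\log R}\Bigr)n.
\]
\end{theorem}

Some error term is necessary here, since it is shown in~\cite{BBNS} that $f_R(n)\le(1-1/(2R-1))n+O(1)$ for each fixed $R$.

Section~\ref{s:proof} contains an outline of the argument, followed by the proof of Theorem~\ref{t:main}. Theorem~\ref{t:sharp} is proved in Section~\ref{s:sharp}, and Section~\ref{s:end} describes what remains open.

\section{Proof of the main result}\label{s:proof}
The proof draws on the solutions of Conway's angel problem in the plane, a possibility raised at the end of~\cite{BBNS}. From Kloster~\cite{K} we take the idea of following a curve that is only ever deformed to one side, and from M\'ath\'e~\cite{M} and Bowditch~\cite{B} that of following a wall while erasing loops. In the angel problem the obstacles stay where they are put, and the work here lies in dealing with obstacles that move.

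In outline, we fix a strategy for the cops and look for arbitrarily long plays in which the robber survives. As the strategy is fixed, we may take moves back and try others, so the plays that we examine form a tree. After unfolding the grid onto $\Z^2$, we maintain a curve made up of the current play and a plan for continuing it. We follow the plan, shift part of it one unit to the right whenever a cop is in the way, and take moves back whenever the plan runs into the play. Each obstruction lengthens the curve by at most two, so we make progress as long as no cop obstructs us too often.

To ensure this, we cut off any long loop that the curve is about to close, and we let the first four straight pieces of the plan drift slowly to the right. These precautions cost only a small fraction of the distance walked. Their effect is that two plays ending close together in the plane are also close together in the tree. A slow cop cannot move far between two such plays, and it follows that he can obstruct us in only one small patch of each copy of the grid.

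We start with the geometry, which makes no reference to the cops. Fix integers $K\ge4$ and $M\ge32$. We use the $\ell^1$ norm on $\Z^2$, and write $x(z)$ and $y(z)$ for the coordinates of $z$. A \emph{cell} is a unit square of the lattice. A \emph{corridor} of length $k$ is a sequence of $k$ cells in which consecutive cells share an edge, and the corridor \emph{crosses} these shared edges. Put $u_0=(1,0)$ and let $u_{i+1}$ be $u_i$ rotated clockwise through a right angle. Thus $u_0,u_1,u_2,u_3$ point east, south, west and north.

A \emph{spiral} of \emph{depth} $j\ge0$ is a one-way infinite directed lattice path $Q$ consisting of straight \emph{sides} $Q_j,Q_{j-1},\dots,Q_0$, in this order, where $Q_i$ has direction $u_i$ and positive length $|Q_i|$, the side $Q_0$ is infinite, and $|Q_i|<|Q_{i-2}|$ for $2\le i\le j$. Let $h_i$ be the constant value of $z\cdot u_{i+1}$ on $Q_i$, and put $h_{j+1}=p\cdot u_{j+2}$, where $p$ is the first vertex of $Q$. Then
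\begin{equation}\label{e:spiral}
h_{i-1}+h_{i+1}=|Q_i|>0\quad(1\le i\le j),\qquad h_i<h_{i-4}\quad(4\le i\le j+1).
\end{equation}
So a spiral always turns left and winds outwards. In particular it is self-avoiding, and a ray that leaves the midpoint of one of its edges perpendicularly to the right can meet it again only from the left.

A \emph{configuration} is a self-avoiding two-way infinite directed lattice path $\Gamma$, which begins by running east along the $x$-axis, together with a vertex $p$ of $\Gamma$ such that the part of $\Gamma$ after $p$ is a spiral $Q$. We call $Q$ the \emph{future}, and the part $P$ before $p$ the \emph{past}. Let $\Omega$ be the set of cells in the region to the right of $\Gamma$. By the Jordan curve theorem, an edge belongs to $\Gamma$ if and only if exactly one of its two cells is in $\Omega$, this being the cell on its right. Also, any two cells outside $\Omega$ are joined by a corridor outside $\Omega$.

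We change configurations in two ways. A \emph{step} moves $p$ along the first edge of $Q$, which is then said to be \emph{walked}. A \emph{push} of a side $Q_i$ is defined as follows. Translate $Q_i$ by $u_{i+1}$ and lengthen the neighbouring sides by one to keep the path connected; if $Q_i$ is the first side, this creates a new first side of length one. Call the resulting path $Q^*$, and let $q$ be the earliest vertex of $P$ that lies on $Q^*$. The new past is $P$ up to $q$, and the new future is $Q^*$ from $q$ onwards. The edges of $P$ after $q$ are said to be \emph{erased}. The cells immediately to the right of $Q_i$ before the push form the \emph{strip} of the push.

\begin{proposition}\label{p:push}
A push produces a configuration. It adds no cells to $\Omega$, and it removes every cell of the strip from $\Omega$.
\end{proposition}
\begin{proof}
The only inequality in the definition of a spiral that can fail for $Q^*$ is $|Q_{i-1}|<|Q_{i-3}|$, and this requires $i\ge4$ and $h_{i-4}=h_i+1$. By~\eqref{e:spiral}, the strip would then lie immediately to the left of $Q_{i-4}$, which is impossible as the strip is contained in $\Omega$. So $Q^*$ is a spiral, and the new path $\Gamma'$ is self-avoiding by the choice of $q$.

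Every edge of $\Gamma'$ borders a cell of the old set $\Omega$, and no edge of the old side $Q_i$ is in $\Gamma'$. Hence the cells outside $\Omega$ and the cells of the strip can all be joined by corridors that do not cross $\Gamma'$. They therefore lie on one side of $\Gamma'$, and looking far to the west shows that it is the left.
\end{proof}

Thus $\Omega$ only shrinks in a sequence of steps and pushes. An edge that leaves $\Gamma$ has both its cells outside $\Omega$, so it never returns. An edge that a push adds to the future has a cell of the strip on its left, so it was not in $\Gamma$ before. Hence no edge passes from the past to the future, and an edge stays on the same side $Q_i$ for as long as it is in the future.

The last edge of the past has \emph{age} $1$, the one before it has age $2$, and so on. A \emph{shortcut} to an edge $a$ of the past is a corridor in $\Omega$ whose first cell borders $a$ and whose last cell borders an edge of the future. A configuration is \emph{taut} if the age of $a$ is at most $Kk$ whenever there is a shortcut of length $k$ to $a$.

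We now define a process. Initially $\Gamma$ is the $x$-axis and $p$ is the origin, and the edges of the initial past are called \emph{base edges}. Each side carries a counter, which is zero when the side is created. The process runs forever, in rounds of three kinds.
\begin{enumerate}
\item If the configuration is not taut, choose a shortcut of length $k$ to an edge $a$ of age greater than $Kk$. Follow the shortcut from $a$, finishing by crossing the future edge at its far end, and stop at the first edge across which this route leaves $\Omega$. Push the side containing that edge. Repeat, with the same route, until $a$ has been erased.
\item If the configuration is taut, the first edge of the future may be declared \emph{blocked}, by a rule to be specified later. If it is, push the first side. We call such a round a \emph{blocking}.
\item Otherwise, add one to the counters of the first four sides (or of all sides, if there are fewer) and take a step. Then push in turn each side whose counter has reached $M$, provided it is still present, and reset its counter to zero.
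\end{enumerate}
In a round of the first kind, the route crosses no edge of the past, so it does leave $\Omega$ across an edge of the future. Each push shortens the initial part of the route that lies in $\Omega$. After at most $k$ pushes, therefore, the cell to the right of $a$ has left $\Omega$, and more than $Kk$ edges have been erased. Note also that a blocked edge leaves $\Gamma$, so no edge is blocked twice.

\begin{lemma}\label{l:count}
Suppose that a period of the process begins with a future of depth $0$, contains $T$ steps and $N$ pushes, and increases $x(p)$ by $\delta$. Then $T\le 2N+\delta$. If the period is an initial sequence of complete rounds, with $B$ blockings and $E$ erased edges, then also
\[
E\le 2N\qquad\text{and}\qquad N\le B+4T/M+E/K.
\]
\end{lemma}
\begin{proof}
Let the excess $\ex(\cdot)$ of a path be its number of vertical edges plus twice its number of westward edges. For a finite path this is its length minus its eastward displacement. The quantity $\ex(Q)-x(p)$ decreases by one in a step. It increases by at most two on passing from $Q$ to $Q^*$, and does not increase when an initial part of $Q^*$ is discarded. This gives the first inequality.

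A step does not change $\ex(\Gamma)$. A push increases it by at most two and then deletes a closed walk, whose excess equals its length and so is at least the number of edges erased. Hence $E\le2N$. The last inequality counts the pushes made in the three kinds of round.
\end{proof}

Let $\T$ be the set of edges that ever belong to the past. We make $\T$ into a tree by declaring the parent of an edge to be its predecessor in the past, and we write $d$ for the distance in this tree. The last edge of the past, which we call the \emph{current edge}, moves to a child with each step and to its parent with each erased edge. Put
\[
\Lambda=K(2K+1)(4M+10)+2K.
\]
The heart of the proof is the following lemma.

\begin{lemma}\label{l:main}
However the blocked edges are chosen, any two edges $e,f\in\T$, ending at vertices $z$ and $z'$, satisfy $d(e,f)\le\Lambda(|z-z'|+3)$.
\end{lemma}
\begin{proof}
Some corridor of length at most $|z-z'|+3$ joins a cell bordering $f$ to a cell bordering $e$. Cut it wherever it crosses an edge of $\T$. By the triangle inequality, it suffices to prove that $d(e,f)\le\Lambda k$ when $e\ne f$ are joined in this way by a corridor of length $k$ that crosses no edge of $\T$. This is clear for two base edges, so assume that $f$ is not a base edge and that it enters the past after $e$. Below, `when an edge is walked' refers to the configuration just before that step, which is taut.

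Let $S$ be the corridor, directed from $f$ to $e$, with the cell to the right of $f$ added at the start if it is not there already. Consider the period from when $e$ is walked (or from the beginning, if $e$ is a base edge) until $f$ is walked. Throughout this period, the first cell of $S$ is in $\Omega$ and the cell to the left of $e$ is not. So if we follow $S$ and finally cross $e$, there is a first edge across which we leave $\Omega$. We call it the \emph{exit}. The exit is an edge of $\Gamma$, and it is in the future unless it is $e$. As $\Omega$ shrinks, the exit moves monotonically towards the start of $S$, so it takes at most $k+1$ values.

Let $a,f_1,\dots,f_s$ be the last $s+1$ edges of the past just after $f$ has been walked, where $s\ge0$ is maximal subject to the following condition: each $f_i$ was walked after $e$ entered the past, and the exit was in the future when $f_i$ was walked. Thus $f_s=f$ if $s\ge1$, and $a=f$ if $s=0$.

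We first show that
\begin{equation}\label{e:first}
d(a,e)\le K(2s+k+1).
\end{equation}
The cells to the right of $a,f_1,\dots,f_s$, with a corner cell added at each left turn, form a corridor of length at most $2s+1$. It lies in $\Omega$ when $f$ is walked, and hence at all earlier times. Continuing it along $S$ gives a corridor $S^+$ of length at most $2s+k+1$. If $a=e$, or if $a$ and $e$ are both base edges, then~\eqref{e:first} is immediate. Two cases remain.

Suppose that $a$ was walked after $e$ entered the past. By the maximality of $s$, when $a$ was walked the exit was $e$, and $e$ was in the past. The reverse of $S^+$ was then a shortcut to $e$, whose age was $d(a,e)$, and tautness gives~\eqref{e:first}. Suppose instead that $e$ was walked after $a$ entered the past. When $e$ was walked, $a$ was in the past with age $d(a,e)$, and the exit was in the future. The part of $S^+$ before the exit was then a shortcut to $a$, and again~\eqref{e:first} follows.

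It remains to bound $s$, so assume that $s\ge1$. Let $\Delta$ be the smallest axis-parallel rectangle containing $f_1,\dots,f_s$, and let $H$ be the sum of its width and height. The ring of $2H+4$ cells surrounding $\Delta$ is a closed corridor, which crosses precisely the edges with exactly one endpoint in $\Delta$. When $f$ is walked we have $p\in\Delta$, so the ring crosses an odd number of edges of the past, each of age at least $s$. Every edge of $\Gamma$ crossed by the ring is an end of exactly one maximal arc of the ring inside $\Omega$. Hence one of these arcs has an edge of the past at one end and an edge of the future at the other. This arc is a shortcut, so
\begin{equation}\label{e:second}
s\le K(2H+4).
\end{equation}

To bound $H$, call an edge $f_i$ with direction $-u$ \emph{receding} if its first vertex maximises $z\cdot u$ over the union of $f_i,\dots,f_s$ and the cells of $S$. Let $u$ be one of the four directions, and let $c$ be an integer with $\max_{z\in S}z\cdot u<c\le\max_{z\in\Delta}z\cdot u$. The path $f_1\cdots f_s$ ends at a corner of a cell of $S$. It therefore has a last vertex with $z\cdot u=c$, and the edge leaving this vertex has direction $-u$ and is receding. The width and height of $S$ sum to at most $k+2$, so there are at least $H-k-2$ receding edges.

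We claim that when a receding edge $f_i$ is walked, the exit lies on one of the first four sides. Let $j$ be the depth at that moment, so that $f_i$ has direction $-u$ with $u=u_{j+2}=u_{j-2}$. Suppose that the exit lies on one of $Q_{j-4},\dots,Q_0$. From the midpoint of an edge of $Q_{j-3}$, draw a ray in direction $u$, stopping if it meets $\Gamma$. The ray runs through $\Omega$, so it cannot end on the future, which it could reach only from the left. It therefore ends on the past or is infinite. In either case it separates $p$ from the exit within the closed region to the right of $\Gamma$. However, $p$ can be joined to the exit within this closed region by following $f_i,\dots,f_s$ and then $S$. This route satisfies $z\cdot u\le p\cdot u=h_{j+1}$ because $f_i$ is receding, whereas the ray satisfies $z\cdot u\ge h_{j-3}>h_{j+1}$ by~\eqref{e:spiral}. This contradiction proves the claim.

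So each time a receding edge is walked, the counter of the side containing the exit increases. When that counter reaches $M$, the side is pushed and the exit changes. Hence at most $M$ receding edges are walked for each value of the exit, and
\[
H-k-2\le M(k+1).
\]
Together with~\eqref{e:second}, this gives $s\le K(2(M+1)(k+1)+6)\le K(4M+10)k$. Finally, by~\eqref{e:first},
\[
d(e,f)\le s+K(2s+k+1)\le(2K+1)s+2Kk\le\Lambda k.\qedhere
\]
\end{proof}

We now bring in the cops. Suppose that $m$ cops have a winning strategy against a robber of speed $R$ on the grid $\{0,\dots,n-1\}^2$, and fix one such strategy. Let $\phi\colon\Z\to\{0,\dots,n-1\}$ have period $2n$, with $\phi(i)=\phi(2n-1-i)=i$ for $0\le i<n$. Define
\[
\Phi(x,y)=(\phi(x),\phi(y+y^*)),
\]
where $y^*$ is an integer whose value will matter only in Section~\ref{s:sharp}. The map $\Phi$ does not increase distances, and $\Z^2$ is tiled by $n\times n$ \emph{blocks}, each of which $\Phi$ maps isometrically onto the grid. (Reflections are used similarly in~\cite{G} to compare the grid with the torus.)

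For $e\in\T$, let $t(e)$ be the number of non-base edges among $e$ and its ancestors. We associate a play with $e$. The robber starts at the image under $\Phi$ of the end of the last base edge among $e$ and its ancestors, and follows the image of the remaining $t(e)$ edges, using $R$ of them in each turn. The cops follow their strategy. Let $\C(e)$ record the positions of the cops when he has followed all $t(e)$ edges; if $R\mid t(e)$, we take the positions before the cops' next move.

Here is the rule for blocking. Let $e$ be the current edge and let $pp'$ be the first edge of the future. We declare $pp'$ blocked if
\begin{itemize}
\item $R\mid t(e)$ and some cop in $\C(e)$ is within distance $2$ of $\Phi(p)$, or
\item $R\nmid t(e)$ and some cop in $\C(e)$ is at $\Phi(p')$.
\end{itemize}
We \emph{blame} the blocking on one such cop, who in both cases is within distance $2$ of $\Phi(p)$. If $pp'$ is not blocked, the robber survives the cops' move (if one is due) and may go on to $\Phi(p')$. By induction, the play of every walked edge is legal and contains no capture.

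The cops' strategy is winning and the robber has finitely many options in each turn. By K\H{o}nig's lemma, there is therefore an $X$ with $t(e)\le X$ for all $e\in\T$. In particular, $x(p)\le X$ throughout the process.

The positions $\C(e)$ can change between a parent $e$ and its child only if $R\mid t(e)$, and they are the same for all base edges. Splitting the path from $e$ to $f$ in $\T$ at their last common ancestor, we see that
\begin{equation}\label{e:cop}
\text{the positions of a cop in $\C(e)$ and $\C(f)$ differ by at most $d(e,f)/R+2$.}
\end{equation}

\begin{lemma}\label{l:blame}
If $R\ge2\Lambda$, then at most $2000m$ blockings occur with $p$ in any given block.
\end{lemma}
\begin{proof}
Consider two such blockings blamed on the same cop, with current edges $e$ and $f$ ending at $z$ and $z'$. By~\eqref{e:cop} and Lemma~\ref{l:main},
\[
|z-z'|=|\Phi(z)-\Phi(z')|\le 6+d(e,f)/R\le6+(|z-z'|+3)/2,
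\]
so $|z-z'|\le15$. A ball of radius $15$ has $481$ vertices, and no edge is blocked twice. Hence each cop is blamed at most $4\cdot481<2000$ times in the block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $K=4$ and $M=32$, so that $\Lambda=4976$ and $R\ge2\Lambda$. Suppose that $m\le n/10^6$ cops have a winning strategy, and run the process for any number of rounds. In the notation of Lemma~\ref{l:count}, we have $T\le2N+X$ and $E\le2N$, so
\[
N\le B+(2N+X)/8+N/2.
\]
Hence $N\le4B+X/2$, and $W=T+E$ satisfies $W\le16B+3X$.

If we let $p$ retrace each erased edge, then it performs a lattice walk of length $W$. A walk of length at most $n$ meets at most four blocks, so $p$ visits at most $4(W/n+1)$ blocks. By Lemma~\ref{l:blame},
\[
B\le8000m(W/n+1)\le(W+n)/100\le(16B+3X+n)/100.
\]
Thus $B$, and with it $N$ and $T$, is bounded independently of the number of rounds. This is a contradiction, since every round contains a push or a step.
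\end{proof}

\section{The leading constant}\label{s:sharp}
To prove Theorem~\ref{t:sharp}, we run the same process with larger $K$ and $M$, so that few pushes are made for any reason other than a blocking. We then show that if the future is driven a long way south or west, almost every row or column that it is driven across requires a cop of its own.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We may assume that $R$ is large, since otherwise the bound is trivial for a suitable $A$. All implied constants below are absolute. Put
\[
K=M=\lceil\log R\rceil,\qquad\rho=\lceil\sqrt R\rceil,\qquad D=4\rho,
\]
and note that $R\ge2\Lambda$. Suppose that $m\le n$ cops have a winning strategy, where $n\ge R$. By averaging, some row of the grid has at most $2D+7$ cops starting within distance $D+3$ of it. Choose $y^*$ so that $\Phi$ maps the $x$-axis to this row, and run the process.

We first divide the process into stages. Let $\xi$ be the largest value of $x(p)$ so far. The side $Q_0$ always starts in the half-plane $x\le\xi$, because $Q_1$ is created at $p$ and moves only west. By Proposition~\ref{p:push} and induction, no cell of $\Omega$ above the line of $Q_0$ lies in the half-plane $x\ge\xi$. The cell to the right of an eastward edge of any other side is above that line, so $\xi$ can increase only by a step along $Q_0$.

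For $s\ge0$, let \emph{stage} $s$ begin at the first moment when $x(p)=3sn$, and let $y_s$ be the value of $y(p)$ at that moment. By the previous paragraph, the future then has depth $0$, and afterwards $p$ never enters the quadrant $\{x>3sn,\ y>y_s\}$. We regard the base edges as having been walked in stages $-1,-2,\dots$, with $3n$ in each, and put $y_{-1}=0$. Every edge walked in stage $s$ then lies in the half-plane $x\le3(s+1)n$.

Say that stage $s\ge0$ \emph{fails} if, during it, $Q_0$ reaches the line $y=y_s-2n$ or $Q_1$ reaches the line $x=3sn-2n$. We stop the process at the first failure. During stage $s$, the future therefore lies in the region
\begin{equation}\label{e:region}
\{x\ge3sn-2n,\ y\ge y_s-2n\},
\end{equation}
and $y(p)\le y_{s-1}\le y_s+2n$. So $p$ is confined to a $5n\times4n$ rectangle, which meets at most $30$ blocks. By Lemma~\ref{l:blame}, the stage has at most $\beta n$ blockings, where $\beta=60000$. Put $\tau=2\beta+5$.

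\begin{claim*}
Each stage has at most $\tau n$ steps, $O(n)$ erased edges, and $O(n/\log R)$ pushes that are not due to blockings.
\end{claim*}

We prove this by induction on $s$. Consider stage $s$ up to any moment by which it has had $T\le\tau n+1$ steps. Let $a$ be an edge of the past that was walked in stage $s-\ell$, where $\ell\ge2$. Its age is at most $(\ell+1)\tau n+1$, while by~\eqref{e:region} any shortcut to it has length at least $(3\ell-5)n$. As $K\ge4\tau$, the edge $a$ is never chosen in a round of the first kind. Nor can it be erased, as that would take $p$ outside the region~\eqref{e:region}.

So at most $2\tau n+1$ edges are erased. The completed rounds of the first kind thus use at most $(2\tau n+1)/K$ pushes, and an unfinished one uses at most as many again. The counters cause at most $4T/M+1$ pushes. Altogether these are $O(n/\log R)$ pushes, which is at most $n$ for large $R$. Lemma~\ref{l:count} now gives $T\le2(\beta+1)n+3n=\tau n$. Hence $T$ never reaches $\tau n+1$, and the claim follows.

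By the claim, every stage either ends or fails. Since $x(p)\le X$, some stage $s$ fails. We assume that the failure is caused by $Q_1$; the argument for $Q_0$ is the same, with rows in place of columns.

For each integer $c$ with $3sn-2n<c\le3sn$, consider the first push in the stage that moves $Q_1$ from the line $x=c$ to the line $x=c-1$. These pushes exist, and they occur in decreasing order of $c$. Choose $n$ consecutive values of $c$ on which $\phi$ is an isometry, and let $I$ be the set of those among them for which the push is due to a blocking. By the claim, $|I|\ge n-O(n/\log R)$.

For $c\in I$, let $e_c$ be the current edge at the corresponding blocking. The blocked edge lies on the line $x=c$, so $e_c$ ends on this line. The first coordinate of the blamed cop in $\C(e_c)$ is within $2$ of $\phi(c)$, and equals $\phi(c)$ unless $R\mid t(e_c)$. Let $w_c$ be the number of steps and erased edges in the stage before this blocking. Then $w_c$ is monotone in $c$, is at most some $W=O(n)$, and satisfies $d(e_c,e_{c'})\le|w_c-w_{c'}|$. We now discard three kinds of element from $I$.

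First, discard $c$ if $|w_c-w_{c'}|>\rho|c-c'|$ for some $c'\in I$. The intervals between such pairs cover all these values. A minimal subfamily with the same union splits into two families of disjoint intervals, so its total length is at most $2W/\rho$. We have therefore discarded at most $4W/\rho=O(n/\sqrt R)$ values.

Second, discard $c$ if $t(e_c)\le D$. The blamed cop has then moved at most once, so he started within distance $D+3$ of the chosen row, with first coordinate within $3$ of $\phi(c)$. This accounts for at most $7(2D+7)=O(\sqrt R)$ values.

Third, discard $c$ if $|t(e_c)-\ell R|\le D$ for some integer $\ell\ge1$, and let $Z$ be the number of such values. For each such $c$ and each integer $h$ with $D<h\le R/2$, let $a$ be the ancestor of $e_c$ with $t(a)=\ell R-h$. Then $d(a,e_c)\le2h$, so $a$ ends within distance $2h$ of the line $x=c$. For a given $h$, each edge $a$ therefore arises from at most $4h+1$ values of $c$. Different values of $h$ give different edges, since $t(a)\equiv-h\pmod R$. Moreover $2h\le n$, so each of these edges ends in the half-plane $x>3(s-1)n$, and was walked in stage $s-1$ or stage $s$. Hence
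\[
Z\sum_{D<h\le R/2}\frac1{4h+1}\le2\tau n,
\]
and so $Z=O(n/\log R)$.

There remain $n-O(n/\log R)$ values, and we finish by showing that they are blamed on distinct cops. Suppose that two remaining values $c$ and $c'$ are blamed on the same cop. Neither $t(e_c)$ nor $t(e_{c'})$ is a multiple of $R$, so his first coordinates in $\C(e_c)$ and $\C(e_{c'})$ are $\phi(c)$ and $\phi(c')$. By~\eqref{e:cop},
\[
|c-c'|\le d(e_c,e_{c'})/R+2\le\rho|c-c'|/R+2\le|c-c'|/2+2.
\]
Thus $|c-c'|\le4$ and $d(e_c,e_{c'})\le4\rho=D$. As $t(e_c)$ is more than $D$ away from every multiple of $R$, no edge $e$ on the path from $e_c$ to $e_{c'}$ in $\T$ has $R\mid t(e)$. Consequently $\C(e_c)=\C(e_{c'})$, which forces $c=c'$. We conclude that $m\ge n-O(n/\log R)$.
\end{proof}

\section{Conclusion}\label{s:end}
Theorem~\ref{t:main} determines the order of $f_R(n)$ for $R\ge10^4$, but says nothing about lower speeds. We have not optimised this constant. Gillott's upper bound indicates that slow robbers behave differently, and we do not know the least $R$ for which $f_R(n)=\Theta(n)$. In particular, we do not know whether $f_3(n)$ is linear.

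We have also not determined the second-order term. For large $R$, and $n$ large in terms of $R$, the quantity $1-f_R(n)/n$ is now known to lie between $\Omega(1/R)$ and $O(1/\log R)$, and we would guess that the former is its true order. By taking $K$ and $M$ to be small powers of $R$, all but one of the error terms in Section~\ref{s:sharp} can be made polynomially small. The exception comes from the blockings that occur near the end of one of the robber's turns, so a better choice of where he pauses would be the natural next step.

\begin{thebibliography}{99}

\bibitem{AM}
N.~Alon and A.~Mehrabian, \emph{On a generalization of Meyniel's conjecture on the Cops and Robbers game}, Electron. J. Combin. \textbf{18} (2011), Paper 19.

\bibitem{BB}
W.~Baird and A.~Bonato, \emph{Meyniel's conjecture on the cop number: a survey}, J. Comb. \textbf{3} (2012), 225--238.

\bibitem{BBNS}
P.~Balister, B.~Bollob\'as, B.~Narayanan, and A.~Shaw, \emph{Catching a fast robber on the grid}, J. Combin. Theory Ser. A \textbf{152} (2017), 341--352.

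\bibitem{B}
B.~H. Bowditch, \emph{The angel game in the plane}, Combin. Probab. Comput. \textbf{16} (2007), 345--362.

\bibitem{E}
J.~Erde, \emph{A proof of the weak Meyniel conjecture}, Preprint, arXiv:2611.36721.

\bibitem{FGKNS}
F.~V. Fomin, P.~A. Golovach, J.~Kratochv\'{\i}l, N.~Nisse, and K.~Suchan, \emph{Pursuing a fast robber on a graph}, Theoret. Comput. Sci. \textbf{411} (2010), 1167--1181.

\bibitem{FKL}
A.~Frieze, M.~Krivelevich, and P.~Loh, \emph{Variations on cops and robbers}, J. Graph Theory \textbf{69} (2012), 383--402.

\bibitem{G}
B.~Gillott, \emph{A covering pursuit game}, Preprint, arXiv:2504.14265.

\bibitem{KT}
W.~B. Kinnersley and N.~Townsend, \emph{Catching an infinitely fast robber on a grid}, arXiv:2107.14193.

\bibitem{K}
O.~Kloster, \emph{A solution to the angel problem}, Theoret. Comput. Sci. \textbf{389} (2007), 152--161.

\bibitem{MM}
M.~Maamoun and H.~Meyniel, \emph{On a game of policemen and robber}, Discrete Appl. Math. \textbf{17} (1987), 307--309.

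\bibitem{M}
A.~M\'ath\'e, \emph{The angel of power 2 wins}, Combin. Probab. Comput. \textbf{16} (2007), 363--374.

\bibitem{NS}
N.~Nisse and K.~Suchan, \emph{Fast robber in planar graphs}, Graph-Theoretic Concepts in Computer Science, Lecture Notes in Computer Science, vol. 5344, Springer, 2008, pp.~312--323.

\bibitem{NW}
R.~Nowakowski and P.~Winkler, \emph{Vertex-to-vertex pursuit in a graph}, Discrete Math. \textbf{43} (1983), 235--239.

\bibitem{Q}
A.~Quilliot, \emph{Jeux et pointes fixes sur les graphes}, Ph.D. thesis, Universit\'e de Paris VI, 1978.

\end{thebibliography}

\end{document}
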